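\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pl}{\mathbb{P}^{1}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[An elementary proof of the torsion theorem]
{An elementary proof of the torsion theorem for Kodaira-Spencer zeros over $\Pl$ minus four points}
\author{Claude}
\date{Autonomous unpublished manuscript}

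\begin{abstract}
We give a short proof of the theorem of Lin-Sheng-Wang that the zero of a rank two motivic Higgs bundle with equal weights over the four-punctured projective line comes from a torsion point of the elliptic double cover. The proof uses neither reduction mod $p$ nor middle convolution. Once the Higgs bundle is written as a $2\times 2$ Fuchsian system, it needs three facts: an identity $\alpha^2+\beta^2=4$ among the local monodromies, Kronecker's theorem on roots of unity, and the fact that a zero-free entire function of exponential type is an exponential. Independently, we reprove the conjecture of Sun-Yang-Zuo by a residue calculation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sun, Yang and Zuo \cite{SYZ} found that certain rank two Higgs bundles over $\Pl$ with four poles appear to obey the group law of the elliptic curve branched at the poles. Yang and Zuo predicted that those arising from geometry correspond to torsion points, and Lin, Sheng and Wang \cite{LSW} proved this. The purpose of this paper is to derive their theorem from elementary properties of one ordinary differential equation.

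Let $D\subset\Pl_{\CC}$ be a reduced divisor of degree four. Take a nonempty Zariski open subset $U\subset \Pl-D$, a smooth projective morphism $\psi:\mathcal X\to U$, and a local system $\HH=R^i\psi_*\CC$. The Deligne extension of $\HH$ has a parabolic structure, whose weights are the eigenvalues of the residues. These are rational numbers. Grading by the Hodge filtration gives a parabolic Higgs bundle, the Kodaira-Spencer system. Following \cite{KS,LSW}, we call a parabolic Higgs bundle over $(\Pl,D)$ \emph{motivic} if it occurs as a direct summand of such a system. Our main goal is the \emph{torsion theorem}.

\begin{theorem}[{\cite[Theorem 1.3]{LSW}}]\label{torsion}
Suppose that a motivic parabolic Higgs bundle $(E,\theta)$ over $(\Pl_{\CC},D)$ has rank two, that its two weights agree at every point of $D$, and that $\theta$ has a unique zero $x$ in $\Pl_{\CC}-D$. Let $\pi:C\to\Pl_{\CC}$ be the double cover branched along $D$, with a ramification point as origin. Then $x=\pi(P)$ for a torsion point $P\in C$.
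\end{theorem}

\begin{remark}
The proof in \cite{LSW} combines the conjecture of Sun-Yang-Zuo (Theorem \ref{SYZ} below) with the Higgs periodicity theorem and with theorems of Pink and Masser. The closest work to ours is the much shorter proof of Lam-Litt \cite{LL}, who also prove the converse. They use Katz's middle convolution: its invertibility, and its effect on irreducibility, local monodromy and geometric origin. They locate the zero by a formula of Landesman-Litt for the derivative of a period map, identify two local systems through their Higgs bundles, and finish with Kronecker's theorem. We keep this last step, and the standard Hodge theory needed to unwind the word ``motivic'' (see \S2). The other steps are replaced by calculations with $2\times2$ matrices and one estimate for a linear differential equation, all carried out below.
\end{remark}

We may take $D=0+1+\lambda+\infty$. Put $f(t)=t(t-1)(t-\lambda)$, so that $C$ is the curve $y^2=f(t)$, with origin $O$ above $\infty$. Fix $P=(x,b)\in C$ with $x\notin D$, so that $b\ne0$. For a parameter $c\in\CC$, consider the system
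\begin{equation}\label{system}
f(t)\frac{d}{dt}\begin{pmatrix}u\\ w\end{pmatrix}
=\begin{pmatrix}-bc&t-x\\[2pt]
c^2\,\dfrac{f(t)-b^2}{t-x}-\dfrac{f(t)}4&bc\end{pmatrix}
\begin{pmatrix}u\\ w\end{pmatrix},
\end{equation}
whose matrix is polynomial in $t$, and the differential
\[
\eta_c=\Big(c+\frac{y+b}{2(t-x)}\Big)\frac{dt}{y}
\]
on $C$. The only poles of $\eta_c$ are simple ones at $P$ and $O$, with residues $1$ and $-1$.

Write $C=\CC/\Lambda$, with coordinate $z$ such that $dz=dt/y$. A \emph{straight loop} is a loop $\gamma(r)=z_0+r\omega$, $0\le r\le1$, which avoids $\pm P$ and the two-torsion points, where $\omega\in\Lambda$ is primitive. Let $M_\gamma(c)\in\SL_2(\CC)$ be the monodromy of \eqref{system} along $\pi\circ\gamma$. We describe its eigenvalues in two ways.

\begin{proposition}\label{root}
In the situation of Theorem \ref{torsion}, there is a $c\in\CC$ such that, for every straight loop $\gamma$, the eigenvalues of $M_\gamma(c)$ are roots of unity.
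\end{proposition}

\begin{proposition}\label{period}
For every $c\in\CC$ and every straight loop $\gamma$, one of the two numbers $\pm\exp\int_\gamma\eta_c$ is an eigenvalue of $M_\gamma(c)$.
\end{proposition}

Both statements come from Lemma \ref{squares}, which writes an eigenvalue as $(\beta+i\alpha)^2/4$ with $\alpha^2+\beta^2=4$. For a variation of Hodge structure, $\alpha$ and $\beta$ are real, so the eigenvalue has absolute value one. As $c$ varies, $\alpha$ and $\beta$ are entire, so the eigenvalue is an entire function without zeros. Its growth forces it to be an exponential, and it can then be read off from its leading term for large $c$. Granting the two propositions, the theorem follows at once.

\begin{proof}[Proof of Theorem \ref{torsion}]
Take $c$ as in Proposition \ref{root}, and two straight loops which generate $H_1(C,\Z)$. By Proposition \ref{period}, the periods of $\eta_c$ along them lie in $2\pi i\mathbb Q$. The residues of $\eta_c$ are integers. Hence, for some $N\ge1$, all periods of $N\eta_c$ on $C-\{P,O\}$ lie in $2\pi i\Z$. Then $\exp(N\int\eta_c)$ is a meromorphic function on $C$ with divisor $N(P)-N(O)$. So $NP=O$.
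\end{proof}

\begin{remark}
The system \eqref{system} is the linear system attached to Picard's solutions of Painlev\'e VI, and Proposition \ref{period} is known in substance. See Mazzocco \cite{Maz}, who uses isomonodromic deformation, and Takemura \cite{Tak}, who uses integral representations of the solutions. What we contribute is the direct proof. Its method, which determines an entire function from its zeros and its asymptotics, is familiar from Hill's equation \cite{Hoc}. Coordinates like $\alpha$ and $\beta$ are used by Dubrovin-Mazzocco \cite{DM}. The absence of hyperbolic monodromy along simple loops, proved directly in \S3, is an instance of a phenomenon studied by Benedetto-Goldman \cite{BG} and Deroin-Tholozan \cite{DT}. No result of these papers is used here.
\end{remark}

Most of \cite{LSW} is devoted to a statement in positive characteristic. We do not need it for Theorem \ref{torsion}, but it has a short proof too. Let $k$ be an algebraically closed field of characteristic $p=2m+1\geq 3$, let $\lambda\in k-\{0,1\}$, and choose a lifting of $(\Pl_k,D)$ to $W_2(k)$. For $x\in\Pl(k)$, let $\theta_x:\sO\to\sO(-1)\otimes\Omega_{\Pl}(D)$ be a nonzero map vanishing at $x$. Apply the inverse Cartier transform $C^{-1}$ to $(\sO\oplus\sO(-1),\theta_x)$ and grade by the Harder-Narasimhan filtration. Up to the twist by $\sO(-m)$, the result is a Higgs bundle of the same type. Its zero is denoted by $\varphi_{\lambda,p}(x)$.

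\begin{theorem}[{\cite[Conjecture 4.8]{SYZ}, \cite[Theorem 1.6]{LSW}}]\label{SYZ}
On the elliptic curve $y^2=f(t)$ over $k$, one has $\varphi_{\lambda,p}\circ\pi=\pi\circ[p]$.
\end{theorem}

Lam-Litt \cite{LL} reproved this by middle convolution. Recently Yang \cite{Yang} obtained it from a determinant identity which compares explicit formulas for the two maps. We follow the plan of \cite{LSW}, which is to lift $\varphi_{\lambda,p}$ to an isogeny of degree $p^2$, but we obtain the lift by taking residues.

In \S2 we pass from $(E,\theta)$ to the system \eqref{system}. Proposition \ref{root} is proved in \S3 and Proposition \ref{period} in \S4, which completes the proof of the torsion theorem. Theorem \ref{SYZ} is proved in \S5, which is independent of \S\S2--4.

\section{Motivic Higgs bundle as Fuchsian system}

We quote two standard results on polarized complex variations of Hodge structure (VHS) over $U$.
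\begin{itemize}
\item[(H1)] (Deligne \cite[1.12--1.13]{Del}.) The VHS $\HH$ is a direct sum of VHS whose local systems are irreducible. In particular, every irreducible summand of the local system $\HH$ underlies a VHS.
\item[(H2)] (Simpson \cite[Theorems 7 and 8]{Sim}.) The parabolic Higgs bundle of a VHS with irreducible local system is stable of parabolic degree zero. At each puncture, the residue of the Higgs field has the same Jordan type as the nilpotent part of the residue of the connection.
\end{itemize}
Let $\WW_c$ be the local system of solutions of \eqref{system} on $\Pl-D$. Throughout, $e$ runs over $\{0,1,\lambda\}$.

\begin{lemma}\label{local}
For every $c$, the local monodromy of $\WW_c$ at each $e$ is a nontrivial unipotent matrix. At $\infty$ it is the negative of such a matrix.
\end{lemma}

\begin{proof}
At $t=e$, the matrix in \eqref{system} has trace and determinant zero, and its entry $e-x$ is nonzero. At $\infty$ we use the unknowns $(tu,w)$. On them $t\,d/dt$ acts by a matrix which is holomorphic at $\infty$, with value $\left(\begin{smallmatrix}1&1\\-1/4&0\end{smallmatrix}\right)$. This value is not scalar, and its only eigenvalue is $1/2$. Thus at each point of $D$ the system has a simple pole whose residue $R$ has a single eigenvalue. The local monodromy is then conjugate to $\exp(2\pi iR)$.
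\end{proof}

\begin{lemma}\label{normal form}
Let $(E,\theta)$ be as in Theorem \ref{torsion}, a summand of the Kodaira-Spencer system of $\HH$. Then there are $c\in\CC$ and a rank one local system $\LL$ of finite order such that $(\WW_c\otimes\LL)|_U$ is an irreducible summand of $\HH$.
\end{lemma}

\begin{proof}
By (H1) and (H2), the Kodaira-Spencer system is a direct sum of stable objects of degree zero. So $(E,\theta)$ is isomorphic to a sum of some of them. Those of rank one have zero Higgs field, hence $(E,\theta)$ comes from a single irreducible summand of $\HH$, of rank two. Let $(V,\nabla)$ be its Deligne extension and $F\subset V$ the Hodge line bundle, so that $E=F\oplus V/F$. At a puncture outside $D$, the weights vanish and $\theta$ has no pole. By (H2), $\nabla$ has no pole there either. At each point of $D$, the residue of $\nabla$ has a single eigenvalue, since the weights agree. Call it $\nu_e\in\mathbb Q$ at the point $e$.

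As the weights agree, stability says that $\deg F>\deg V/F$. The nonzero map $\theta:F\to V/F\otimes\Omega_{\Pl}(D)$ has a zero, so $\deg F=\deg V/F+1$. Put $n=\deg F$, and tensor $(V,\nabla)$ with the logarithmic connection
\[
\Big(\sO(-n\infty),\ d-\sum_e\nu_e\frac{dt}{t-e}\Big),
\]
which has finite monodromy. Now $F=\sO$ and $V/F=\sO(-\infty)$. The residues at the points $e$ are nilpotent, and the residue at $\infty$ still has a single eigenvalue. It remains to identify this connection with \eqref{system}.

Since $H^1(\sO(1))=0$, we have $V=\sO(-\infty)\oplus\sO$. Let $(u,w)$ be the corresponding coordinates, so that $(tu,w)$ are coordinates on $V$ near $\infty$. Horizontal sections satisfy
\[
f\frac{d}{dt}\begin{pmatrix}u\\ w\end{pmatrix}=A\begin{pmatrix}u\\ w\end{pmatrix}
\]
for a polynomial matrix $A$. As the pole at $\infty$ is logarithmic, $A_{11},A_{12},A_{21},A_{22}$ have degrees at most $2,1,3,2$. The Higgs field is $-A_{12}\,dt/f$, so after rescaling $w$ we have $A_{12}=t-x$. Write $A_{11}=(t-x)q-bc$ with $\deg q\le1$ and $c\in\CC$. Replacing $w$ by $w+qu$ is an automorphism of $V$, and it makes $A_{11}=-bc$.

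Both $\tr A$ and $\det A$ vanish at the three roots of $f$. For the trace, this gives $A_{22}=bc$. For the determinant, it gives
\[
b^2c^2+(t-x)A_{21}=f(t)\big(c^2+\epsilon(t-x)\big)
\]
for some $\epsilon\in\CC$, where the constant $c^2$ is found by setting $t=x$. At $\infty$, the operator $t\,d/dt$ acts on $(tu,w)$ by $\left(\begin{smallmatrix}1&1\\ \epsilon&0\end{smallmatrix}\right)$. This matrix has a single eigenvalue, so $\epsilon=-1/4$. Hence $A$ is the matrix in \eqref{system}.
\end{proof}

\section{Eigenvalue as root of unity}

Let $\gamma$ be a straight loop. It avoids the two-torsion points, so it is disjoint from its image under $z\mapsto-z$. These two circles cut $C$ into two annuli. Each annulus is stable under $z\mapsto-z$ and contains two two-torsion points. Thus $\pi\circ\gamma$ is a simple closed curve with two points of $D$ on each side. Choose standard generators of $\pi_1(\Pl-D)$, turning positively around the four punctures, with the first two on the side not containing $\infty$. By Lemma \ref{local}, their monodromies are, up to sign, nontrivial unipotent matrices $T_j=T_j(c)$ with
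\begin{equation}\label{relation}
T_1T_2T_3T_4=-1,\qquad M_\gamma(c)=(T_1T_2)^{\pm1}.
\end{equation}

For $v\in\CC^2-\{0\}$, define $T(v)\in\SL_2(\CC)$ by $T(v)\xi=\xi+\det(v,\xi)\,v$. In coordinates,
\[
T\begin{pmatrix}a\\ a'\end{pmatrix}=1+\begin{pmatrix}-aa'&a^2\\-a'^2&aa'\end{pmatrix}.
\]
So $v\mapsto T(v)$ is an unramified double cover of the manifold of nontrivial unipotent matrices. Moreover $gT(v)g^{-1}=T(gv)$ for $g\in\SL_2(\CC)$.

\begin{lemma}\label{squares}
Suppose that $T_j=T(v_j)$ and $T_1T_2T_3T_4=-1$. Put $\alpha=\det(v_1,v_2)$ and $\beta=\det(v_3,v_4)$. Then $\alpha^2+\beta^2=4$, and the eigenvalues of $T_1T_2$ are $(\beta\pm i\alpha)^2/4$. If the $v_j$ are real, both eigenvalues have absolute value one.
\end{lemma}

\begin{proof}
One has $\tr(T_1T_2)=2+\det(v_1,v_2)\det(v_2,v_1)=2-\alpha^2$. Likewise $\tr(T_3T_4)=2-\beta^2$. These traces are opposite, because $T_1T_2=-(T_3T_4)^{-1}$. Hence $\alpha^2+\beta^2=4$. The two numbers $(\beta\pm i\alpha)^2/4$ therefore have product $1$ and sum $(\beta^2-\alpha^2)/2=2-\alpha^2$, so they are the eigenvalues. If $\alpha$ and $\beta$ are real, then $|\beta\pm i\alpha|^2=4$.
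\end{proof}

\begin{proof}[Proof of Proposition \ref{root}]
Take $c$ and $\LL$ from Lemma \ref{normal form}, and let $\mu$ be an eigenvalue of $M_\gamma(c)$. The loop $\pi\circ\gamma$ can be moved into $U$, and the monodromy of $\HH$ preserves a lattice. So $\mu$ is an algebraic integer. By Kronecker's theorem, it suffices to show that $|\sigma(\mu)|=1$ for every automorphism $\sigma$ of $\CC$.

Since $\HH^\sigma\cong\HH$, the local system $(\WW_c^\sigma\otimes\LL^\sigma)|_U$ is again an irreducible summand of $\HH$. It underlies a VHS by (H1), and so does $\WW_c^\sigma|_U$, because $\LL^\sigma$ is unitary. The flat Hermitian form of this VHS is preserved by the nontrivial unipotent matrices $\sigma(T_j)$, so it is indefinite. Hence the Hodge decomposition consists of two lines, and the Hodge filtration gives a holomorphic line subbundle $F$ on which the form is definite. Changing its sign if needed, we take the form positive on $F$.

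Choose a basis of the fiber at the base point in which the form is $i(\xi_1\bar\xi_2-\xi_2\bar\xi_1)$. The monodromy has determinant one, so it now lies in $\SL_2(\mathbb R)$. Transported back to the base point, $F$ is spanned by $(\tau,1)$, where $\tau$ is a multivalued holomorphic function on $U$ with $\operatorname{Im}\tau<0$.

We claim that $\sigma(T_j)=T(v_j)$ with $v_j$ real. For a given $j$, we may check this after a change of basis in $\SL_2(\mathbb R)$. So assume that $\sigma(T_j)=\left(\begin{smallmatrix}1&\varepsilon\\0&1\end{smallmatrix}\right)$ with $\varepsilon=\pm1$. One positive turn around the $j$-th puncture changes $\tau$ into $\tau-\varepsilon$. Hence $\exp(-2\pi i\tau)$ is a single-valued, bounded, zero-free holomorphic function on a punctured disc, with winding number $\varepsilon$. It extends holomorphically to the disc, so $\varepsilon\ge0$. Thus $\varepsilon=1$, and we may take $v_j=(1,0)$. This proves the claim.

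The matrices $\sigma(T_j)$ still have product $-1$. So Lemma \ref{squares} and \eqref{relation} give $|\sigma(\mu)|=1$.
\end{proof}

\section{Eigenvalue as elliptic integral}

In this section $P$ and $\gamma$ are fixed, and $c$ varies. We first observe that over $C$ the parameter can be moved to the diagonal.

\begin{lemma}\label{gauge}
Pull \eqref{system} back to the complement in $C$ of $\pm P$ and the two-torsion points. After an invertible, single-valued linear change of unknowns, it becomes
\[
dY=\big(\diag(c,-c)\,dz+\mathcal B\big)Y,
\]
where $\mathcal B$ is a matrix of holomorphic one-forms independent of $c$, and $\mathcal B_{11}=\eta_0-\dfrac{dy}{2y}$.
\end{lemma}

\begin{proof}
A prime denotes $d/dt$. Put $h=(y+b)/(t-x)$ and $\delta=(t-x)/f$. The lower left entry in \eqref{system} is $c^2h(y-b)-f/4$. The substitution $w=chu+w_1$ gives
\[
u'=\frac cy\,u+\delta w_1,\qquad w_1'=-\Big(\frac14+ch'\Big)u-\frac cy\,w_1 .
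\]
Next put $\kappa=-yh'/2$ and $w_1=\kappa u+w_2$. In $w_2'$, the coefficient of $cu$ is $-h'-2\kappa/y=0$, and we get
\[
u'=\Big(\frac cy+\kappa\delta\Big)u+\delta w_2,\qquad
w_2'=-\Big(\frac14+\kappa'+\kappa^2\delta\Big)u-\Big(\frac cy+\kappa\delta\Big)w_2 .
\]
This has the required shape. Finally $h+(t-x)h'=y'$, so
\[
\mathcal B_{11}=\kappa\delta\,dt=\frac{h-y'}{2y}\,dt=\eta_0-\frac{dy}{2y}.\qedhere
\]
\end{proof}

Let $\omega=\int_\gamma dz$. We use $s=c\omega$ as the parameter, and put
\[
L=\exp\int_\gamma\mathcal B_{11}=\pm\exp\int_\gamma\eta_0 .
\]
The second equality holds because $\int_\gamma dy/y\in2\pi i\Z$.

\begin{lemma}\label{estimate}
There is a constant $K$ such that, for all $c$, the eigenvalues of $M_\gamma(c)$ have absolute value at most $\exp(|s|+K)$. As $s\to+\infty$ through real values, $\exp(-s)\tr M_\gamma(c)$ tends to $L$.
\end{lemma}

\begin{proof}
Write $\gamma^*\mathcal B=B(r)\,dr$, and let $K$ be the maximum of the operator norm of $B(r)$ on $[0,1]$. By Lemma \ref{gauge}, $M_\gamma(c)$ is conjugate to the map $M:Y(0)\mapsto Y(1)$ for the equation
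\[
\frac{dY}{dr}=\big(\diag(s,-s)+B(r)\big)Y .
\]
Gronwall's inequality gives $\|M\|\le\exp(|s|+K)$, which proves the first assertion.

Now let $s>0$, fix a unit vector $Y(0)$, and put $Z=\exp(-sr)Y$. Then
\[
\frac{dZ_1}{dr}=B_{11}Z_1+B_{12}Z_2,\qquad \frac{dZ_2}{dr}=-2sZ_2+(BZ)_2 .
\]
Hence $\frac{d}{dr}|Z|^2\le2K|Z|^2$, so $|Z|\le\exp K$. Integrating the second equation gives
\[
|Z_2(r)|\le\exp(-2sr)+\frac{K\exp K}{2s}.
\]
So $Z_2(1)$ and $\int_0^1|Z_2|\,dr$ tend to zero as $s\to+\infty$. Integrating the first equation then gives $Z_1(1)\to LZ_1(0)$. Thus $\exp(-s)M\to\diag(L,0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{period}]
The system \eqref{system} depends polynomially on $c$, so the matrices $T_j(c)$ in \eqref{relation} are entire functions of $c$. They are nontrivial unipotent for \emph{every} $c$. As $\CC$ is simply connected, they lift to the double cover of \S3. That is, $T_j(c)=T(v_j(c))$ with $v_j$ entire. By Lemma \ref{squares}, the eigenvalues of $M_\gamma(c)$ are $\mu^{\pm1}$, where $\mu=(\beta+i\alpha)^2/4$ is an entire function of $s$ without zeros.

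By Lemma \ref{estimate}, the entire function $\log\mu$ has real part at most $|s|+K$. So it is a polynomial of degree at most one, and $\mu=a_0\exp(a_1s)$ with $a_0\ne0$. Exchanging $\mu$ and $\mu^{-1}$ if needed, we may assume that $\operatorname{Re}a_1\ge0$. Then $\exp(-s)\mu^{-1}\to0$ as $s\to+\infty$, and Lemma \ref{estimate} gives
\[
a_0\exp\big((a_1-1)s\big)\longrightarrow L\ne0 .
\]
This forces $a_1=1$ and $a_0=L$. Therefore $\mu=L\exp(c\omega)=\pm\exp\int_\gamma\eta_c$ for all $c$.
\end{proof}

The proof of Theorem \ref{torsion} is now complete.

\section{Flow operator as multiplication by \texorpdfstring{$p$}{p}}

We turn to Theorem \ref{SYZ}, and work over $k$ of characteristic $p=2m+1$. Write $x=(x_0:x_1)$ and
\[
\theta_x=(x_1t-x_0)\frac{dt}{f}\ :\ \sO\to\sO(-\infty)\otimes\Omega_{\Pl}(D).
\]
Let $(V,\nabla)$ be the inverse Cartier transform, taken with the absolute Frobenius as in \cite{LSW}. We use only two of its properties, both immediate from its local construction \cite[\S6]{LSYZ}. First, it is an extension of logarithmic connections
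\[
0\to(\sO(-p\infty),d)\to(V,\nabla)\to(\sO,d)\to0 .
\]
Second, its residue at $e$ is the Frobenius pullback of that of $\theta_x$. In other words, it maps the quotient to the subbundle by
\[
\rho_e=\Big(\frac{x_1e-x_0}{f'(e)}\Big)^p .
\]
(The opposite sign convention gives an isomorphic connection.) Put
\[
h_n=-\frac1n\sum_e\rho_e\,e^n\qquad(1\le n\le p-1).
\]
Let $g_0,\dots,g_m$ be the signed maximal minors of the $m\times(m+1)$ matrix $(h_{i+j})$, where $1\le i\le m$ and $0\le j\le m$, and put $g(t)=\sum_jg_jt^j$. The $g_j$ are forms of degree $mp$ in $x_0,x_1$.

The next lemma is a symmetric version of the explicit formula for $\varphi_{\lambda,p}$ in \cite{SYZ}, which corresponds to $e=0$.

\begin{lemma}\label{residues}
One has $\varphi_{\lambda,p}(x)=(X_0:X_1)$ for a pair $(X_0,X_1)\ne(0,0)$ satisfying
\[
X_1=g_m^2\,x_1^p,\qquad X_1e-X_0=\Big(\frac{g(e)}{f'(e)^m}\Big)^2(x_1e-x_0)^p\quad(e=0,1,\lambda).
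\]
\end{lemma}

\begin{proof}
We identify sections of the subbundle with functions, and expand at $t=\infty$. Lift $1\in\sO$ to sections $s_0$ of $V$ over $\Pl-\infty$ and $s_\infty$ over $\Pl-0$. We may change them by elements of $k[t]$ and $t^{-p}k[t^{-1}]$ respectively. So we may assume that $H=s_0-s_\infty$ is a combination of $t^{-1},\dots,t^{1-p}$. The form $\xi_0=\nabla s_0$ equals $\sum_e\rho_e\,dt/(t-e)$ plus a polynomial form, while $\xi_\infty=\nabla s_\infty$ is $O(t^{-p-1})\,dt$. Comparing coefficients in $dH=\xi_0-\xi_\infty$ gives $H=\sum h_nt^{-n}$. It also shows that the coefficient of $t^{-p-1}dt$ in $\xi_\infty$ is
\[
\sum_e\rho_e\,e^p=\Big(\sum_e\Res_e(t\theta_x)\Big)^p=x_1^p .
\]

A map $\sO(-m\infty)\to V$ is a section $s=Gs_0-Q=Gs_\infty+R$, where $G,Q\in k[t]$, $\deg G\le m$, and $R=GH-Q$ is $O(t^{-m-1})$. This means that $Q$ is the polynomial part of $GH$, and that the coefficient vector of $G$ lies in the kernel of $(h_{i+j})$. So there is such a section with $G\ne0$. Its second fundamental form is
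\begin{equation}\label{second form}
s\wedge\nabla s=G^2\xi_0+Q\,dG-G\,dQ=G^2\xi_\infty+G\,dR-R\,dG .
\end{equation}
This equals $G^2(\xi_0-d(Q/G))$, which is nonzero because $\xi_0$ has a nonzero residue. It is a section of the line bundle $\sO((2m-p)\infty)\otimes\Omega_{\Pl}(D)$ of degree one, so it equals $(X_1t-X_0)\,dt/f$ with $(X_0,X_1)\neq(0,0)$.

A zero of $s$ would be a double zero of $s\wedge\nabla s$. So $s$ has no zero, and $V$ is an extension of $\sO(-m-1)$ by $\sO(-m)$. Hence $s$ spans the Harder-Narasimhan subbundle, and $\varphi_{\lambda,p}(x)=(X_0:X_1)$. Moreover $s$ is unique up to a scalar. So $(h_{i+j})$ has rank $m$, and we may take $G=g$.

Taking the residue of \eqref{second form} at $e$ gives $(X_1e-X_0)/f'(e)=g(e)^2\rho_e$, which is the second formula. For the first, compare the coefficients of $t^{-2}dt$ in \eqref{second form}. If $R=R_0t^{-m-1}+\cdots$, then $g\,dR-R\,dg$ contributes $-(2m+1)g_mR_0=0$. Hence $X_1=g_m^2x_1^p$.
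\end{proof}

\begin{proof}[Proof of Theorem \ref{SYZ}]
Regard $\lambda$ as a variable, and let $S$ be the spectrum of $\mathbb F_p[\lambda,1/\lambda(1-\lambda)]$. The formulas of Lemma \ref{residues} for $X_1$ and for $e=0$ express $X_0,X_1$ as forms over $S$ of degree $2mp+p=p^2$ in $x_0,x_1$. By the lemma, they have no common zero in any geometric fiber. So they define an endomorphism $\Phi$ of $\Pl_S$ of degree $p^2$, which specializes to every $\varphi_{\lambda,p}$. The identity $\Phi\circ\pi=\pi\circ[p]$ on the Legendre curve over $S$ can be checked on the geometric generic fiber. We may therefore assume that $\lambda$ is transcendental over $\mathbb F_p$.

In the affine coordinate $x=x_0/x_1$, with $x_1=1$, the lemma gives
\[
f(\varphi_{\lambda,p}(x))=f(x)^p\,J(x)^2,\qquad J=\prod_e\frac{g(e)}{g_m\,f'(e)^m}\in k(x).
\]
So $(x,y)\mapsto(\varphi_{\lambda,p}(x),\,y^pJ(x))$ defines a map $\phi:C\to C$ of degree $p^2$ with $\pi\circ\phi=\varphi_{\lambda,p}\circ\pi$. It fixes $O$, since $\varphi_{\lambda,p}(\infty)=\infty$, and so it is an isogeny. By Deuring's theorem, an elliptic curve whose $j$-invariant is transcendental over $\mathbb F_p$ has endomorphism ring $\Z$ (see \cite[\S22]{Mum}). Hence $\phi=\pm[p]$, and $\varphi_{\lambda,p}\circ\pi=\pi\circ[p]$.
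\end{proof}

\end{document}
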